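# Holonomic swap and controlled-swap gates of neutral atoms via triplet Rydberg blockade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swap and controlled-swap gates proposed for neutral atoms are considerably slower than the blockade controlled-Z gate. Here we show that this overhead can be removed. At a Förster resonance between $j=1/2$ Rydberg doublets, the three triplet states are blockaded while the singlet is free, for any orientation of the pair. Every blockade controlled-Z pulse then becomes a swap pulse of the same duration, which is $7.612/\Omega$ for the known time-optimal pulse with Rabi frequency $\Omega$. We also give, in closed form, a holonomic swap gate of duration $8.728/\Omega$ and a holonomic controlled-swap gate of duration $4\pi/\Omega$. These are 16 and 11 times faster than the gates based on selective Rydberg pumping, and no detuning has to match the Förster coupling. We bound their errors at finite coupling for all input states. Finally, we prove that at the same peak Rabi frequency, any scheme with one laser-coupled Rydberg state per atom needs at least $\sqrt6\pi/\Omega\approx7.695/\Omega$ for a swap, whatever the interaction.

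**Keywords:** Neutral atom, Holonomic quantum computing, Förster zero, Quantum speed limit

## 1 Introduction

Swap and controlled-swap gates are used to route quantum information and to compare quantum states. One way to build gates is holonomic quantum computation [1], in which the operation is fixed by the closed path of the computational subspace. Its nonadiabatic form [2, 3] allows this path to be traversed as fast as the driving fields permit.

In neutral atoms, the Rydberg blockade provides fast diagonal gates [4, 5]. For a perfect blockade and a coupling $(\Omega/2)|r\rangle\langle1|+\mathrm{H.c.}$, Jandura and Pupillo found numerically a time-optimal controlled-Z (CZ) pulse of duration $7.612/\Omega$ [6]. A swap gate requires three CZ gates, so direct implementations have been sought.

Antiblockade schemes [7, 8] match laser detunings to the interaction energy. Sun *et al.* [9] combined selective Rydberg pumping (SRP) with Gaussian soft control and obtained holonomic swap and controlled-swap gates of duration $2.267\ \mu$s, or $142/\Omega$. SRP also needs a matched detuning, and the field that performs the swap must be much weaker than the other fields. Later blockade schemes use numerically designed waveforms [10, 11] or a four-photon exchange path [12]. Dipolar exchange between two Rydberg states gives an iSWAP gate [13, 14] in about $9.4/\Omega$ [13], which a further CZ gate turns into a swap. Arbitrary two-qubit gates have been designed for interactions much weaker than $\Omega$ [15]. Closest to our mechanism, Shi, Bariani and Kennedy [16] obtained a three-pulse swap-like gate by resolving spin-dependent van der Waals shifts with a weak drive.

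A pair state can also be selected by symmetry. Walker and Saffman showed that some superpositions of Zeeman sublevels decouple from a Förster resonance [17, 18]. These Förster zeros are normally avoided because they spoil the blockade.

In this work, we use a Förster zero to perform the gate. For $j=1/2$ doublets the only zero is the singlet, which is also the only state whose sign a swap gate changes. Section 2 uses this fact to convert CZ pulses into swap pulses and constructs a holonomic one. Section 3 gives error bounds and a speed limit, and Section 4 treats the controlled-swap gate. As in Ref. [9], the model keeps only resonant Förster channels, and the effect of other channels is discussed separately. The derivations are analytical, and no simulations are reported.

## 2 Holonomic two-qubit swap gate

Consider two atoms, each with a qubit $\{|0\rangle,|1\rangle\}$ and two Rydberg doublets $p$ and $s$ of angular momentum $j=1/2$ and opposite parity. The pair levels $pp$ and $ss$ are nearly degenerate, with Förster defect $\delta$. On atom $k$, the transitions $|0\rangle\leftrightarrow|p,+\tfrac12\rangle$ and $|1\rangle\leftrightarrow|p,-\tfrac12\rangle$ are driven with the same complex Rabi frequency $\Omega_k(t)$, where $|\Omega_k|\le\Omega$. Zeeman and hyperfine splittings of the Rydberg levels are neglected.

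The $^{87}$Rb qubit of Ref. [9] fits this description. A $\sigma^+$ field takes $|0\rangle=|F=1,m_F=1\rangle$ to $|nP_{1/2},+\tfrac12\rangle$, and a $\sigma^-$ field takes $|1\rangle=|F=2,m_F=2\rangle$ to $|nP_{1/2},-\tfrac12\rangle$. Both leave the nucleus in $m_I=3/2$. An example of a resonance for two separately addressed atoms is $81P_{1/2}+83P_{1/2}\leftrightarrow81S_{1/2}+84S_{1/2}$, for which the quantum defects of Ref. [19] give $\delta/2\pi\approx3$ MHz. Further resonances are tabulated in Ref. [20].

We write $|0\rangle=|g\rangle|{\uparrow}\rangle$ and $|1\rangle=|g\rangle|{\downarrow}\rangle$, so that each atom has a level index $g,p,s$ and a spin $1/2$. The lasers act only on the level index. By the Wigner–Eckart theorem, the dipole operator between the two doublets of atom $k$ is $\mu_k\boldsymbol\sigma_k$, where $\boldsymbol\sigma_k$ is the Pauli vector and $\mu_k$ can be taken positive. The Hamiltonian is therefore ($\hbar=1$)

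$$
H=h+V,\qquad h=\sum_{k=1}^2\frac{\Omega_k(t)}2|p\rangle_k\langle g|+\mathrm{H.c.},
$$
$$
V=\frac J2D\,\big(|pp\rangle\langle ss|+\mathrm{H.c.}\big)+\delta|ss\rangle\langle ss|. \tag{1}
$$

Here $J=2\mu_1\mu_2/(4\pi\varepsilon_0R^3)$ for atoms separated by $R\,\mathbf n$, and

$$
D=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-3(\boldsymbol\sigma_1\cdot\mathbf n)(\boldsymbol\sigma_2\cdot\mathbf n). \tag{2}
$$

Let $|S\rangle$ be the spin singlet, and let $|T_\pm\rangle,|T_0\rangle$ be the triplets quantized along $\mathbf n$. The eigenvalues of $D$ on these states are $-3+3=0$, $1-3=-2$ and $1+3=4$. Since $H$ contains no other spin operator, it splits exactly into four blocks,

$$
H_\lambda=h+\lambda\big(|pp\rangle\langle ss|+\mathrm{H.c.}\big)+\delta|ss\rangle\langle ss|,\qquad
\lambda=\begin{cases}0,&S,\\-J,&T_\pm,\\2J,&T_0.\end{cases} \tag{3}
$$

In the singlet block the atoms evolve independently, for all $R$ and $\mathbf n$. In the blockade limit $J\to\infty$, each triplet block reduces to $h$ restricted to $\{|gg\rangle,|pg\rangle,|gp\rangle\}$ (see Appendix A). This is the Hamiltonian that governs the input $|11\rangle$ in an ordinary blockade gate.

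Now take any piecewise smooth pulses that implement an ordinary blockade controlled-phase gate. By definition, they return atom $k$ alone to $|g\rangle$ with a phase $\xi_k$, and the blockaded pair to $|gg\rangle$ with a phase $\xi_{12}$. In our system the singlet then acquires $\xi_1+\xi_2$ and every triplet acquires $\xi_{12}$. The gate is

$$
U=e^{i\xi_{12}}\big[\,1+(e^{i\theta}-1)|S\rangle\langle S|\,\big],\qquad\theta=\xi_1+\xi_2-\xi_{12}. \tag{4}
$$

A CZ pulse has $\theta=\pi$ modulo $2\pi$, and $1-2|S\rangle\langle S|=U_{\rm swap}$. Hence **every blockade CZ pulse gives a swap gate of the same duration**, with no single-qubit corrections. The pulse of Ref. [6] gives a swap in $7.612/\Omega$. Other values of $\theta$ give the entangling partial swaps.

A holonomic gate can be written in closed form. We apply four resonant segments:

| Segment | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
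| Duration | $2a/\Omega$ | $\pi/\Omega$ | $\pi/\Omega$ | $2a/\Omega$ |
| $\Omega_1$ | $\Omega$ | $\Omega$ | $-\Omega$ | $-\Omega$ |
| $\Omega_2$ | $0$ | $\Omega$ | $\Omega$ | $0$ |

The parameter $a\approx0.6113$ and the total duration are

$$
\tan a=\sqrt2\cot\beta,\qquad\beta=\frac{\pi}{2\sqrt2},\qquad\tau=\frac{2\pi+4a}{\Omega}\approx\frac{8.728}{\Omega}. \tag{5}
$$

In the singlet block, atom 1 receives zero net pulse area and atom 2 receives $2\pi$. The singlet therefore changes sign.

In a triplet block, write the state as $x|gg\rangle-iy_1|pg\rangle-iy_2|gp\rangle$. Then

$$
2\dot x=-\Omega_1y_1-\Omega_2y_2,\qquad 2\dot y_k=\Omega_kx. \tag{6}
$$

Segment 1 ends at $(x,y_1,y_2)=(\cos a,\sin a,0)$. In segment 2, let $u\in[0,\pi/2]$ be $\Omega/2$ times the elapsed time. The difference $y_1-y_2=\sin a$ is constant, and

$$
y_1+y_2=\sin a\cos(\sqrt2u)+\sqrt2\cos a\sin(\sqrt2u)=M\cos(\sqrt2u-\beta), \tag{7}
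$$

where $M=\sqrt{1+\cos^2a}$ and the last equality uses Eq. (5). At $u=\pi/2$ we have $\sqrt2u=2\beta$, so the sum returns to $\sin a$. Thus $y_2(\tau/2)=0$.

Since $\Omega_1$ is odd and $\Omega_2$ is even about $\tau/2$, the function $(x,y_1,-y_2)(\tau-t)$ also solves Eq. (6). It agrees with $(x,y_1,y_2)(t)$ at $\tau/2$, and hence at all times. Therefore $x(\tau)=x(0)=1$. In the basis $\{|00\rangle,|01\rangle,|10\rangle,|11\rangle\}$,

$$
U(\tau)=1-2|S\rangle\langle S|=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&1\end{pmatrix}. \tag{8}
$$

It remains to check that this gate is holonomic. The conditions of Refs. [2, 3] are that (I) the computational subspace returns to itself, and (II) $\langle\Phi_m(t)|H(t)|\Phi_n(t)\rangle=0$ for the evolving basis states $|\Phi_m(t)\rangle$.

Condition (I) follows from Eq. (8). For condition (II), use the basis $S,T_\pm,T_0$. The off-diagonal elements vanish by Eq. (3). At $\delta=0$ each block is real and connects $\{gg,pp\}$ only to $\{pg,gp,ss\}$. The amplitudes thus stay real on the first set and imaginary on the second, so the diagonal elements vanish too. Condition (II) holds at every instant and for every $J$, without averaging the Hamiltonian.

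## 3 Performance of the holonomic swap gate

Let $\mathcal E$ be the largest value of $\|\psi(\tau)-\psi_{\rm ideal}\|$ over normalized inputs. Every input then has fidelity $F\ge(1-\mathcal E^2/2)^2\ge1-\mathcal E^2$ for $\mathcal E\le1$. Because the blocks are orthogonal, $\mathcal E$ is the largest of their errors. For comparisons we take $\Omega/2\pi=10$ MHz, which is the Rabi frequency $2\Omega_S$ of each strong field in Ref. [9].

### 3.1 Fluctuations of the interaction

For the pulse of Eq. (5) at $\delta=0$, Appendix A shows that

$$
\mathcal E\le0.574\,\frac\Omega J+4.3\,\frac{\Omega^2}{J^2}. \tag{9}
$$

The gate lasts 139 ns. At the coupling $J/2\pi=500$ MHz used in Ref. [9], every input has $F\ge99.98\%$. The same pulse gives $F\ge99\%$ for **every** $J/2\pi\ge101$ MHz. The corresponding range reported for SRP, for one input state, is $498.2$ to $501.9$ MHz.

We next include the Förster defect and the off-resonant channels. To second order, these channels shift the $pp$ and $ss$ levels; we neglect the exchange of principal quantum numbers between the atoms. The shifts conserve the angular momentum along $\mathbf n$ and the parity under reflection in a plane containing $\mathbf n$, so the four blocks remain separate. However, the singlet $pp$ level acquires a shift $w_S$.

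A known $w_S$ is removed exactly by using the sequential CZ pulses of Ref. [4]: a $\pi$ pulse on atom 1, a $2\pi$ pulse on atom 2, and a $-\pi$ pulse on atom 1. Only the middle pulse can excite both atoms, and we tune it to the shifted singlet line. In the frame of this laser, let $\eta<J$ bound the moduli of the $pp$ and $ss$ energies of the triplets, including $\delta$. With $B=J-\eta$, Appendix A gives

$$
\mathcal E\le\frac\Omega B+\frac{\pi\eta\Omega}{2B^2},\qquad\tau=\frac{4\pi}\Omega, \tag{10}
$$

for square pulses. As in the dark-state gate of Ref. [21], a soft middle pulse suppresses the leading term. For $\Omega_2=\Omega\sin(\Omega t/\pi)$ on $0\le t\le\pi^2/\Omega$,

$$
\mathcal E\le\frac{0.89\,\Omega^2+1.24\,\eta\Omega}{B^2},\qquad\tau=\frac{2\pi+\pi^2}\Omega. \tag{11}
$$

For example, $J=10\Omega$ and $\eta\le\Omega$ give $F>99.9\%$.

If the singlet line is missed by $\zeta$, Duhamel's formula bounds the singlet error by $|\zeta|$ times the integrated modulus of the ideal $pp$ amplitude. For square pulses this is at most $4|\zeta|/\Omega$. The same bound holds for the pulse of Eq. (5), with $\zeta=w_S$.

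This is the main practical limitation of the scheme. The shift $w_S$ scales as $J^2$ divided by the defects of the off-resonant channels, so it restores some dependence on distance. The pulses of Section 2 need $|w_S|\ll\Omega$, whereas the sequential pulses need only the fluctuations of $w_S$ to be small. For the Rb levels mentioned above, $w_S$ would not be negligible at $J/2\pi=500$ MHz. Our figures at that coupling compare two resonant-channel models. Predictions for specific levels require a multichannel calculation, which we have not performed.

### 3.2 Influence of Rydberg decay

Let every Rydberg level decay at rate $\Gamma$. To first order in $\Gamma$, the no-jump evolution lowers the fidelity by $\Gamma T_R$, where $T_R$ is the time integral of the number of Rydberg excitations. Trajectories with jumps make a nonnegative contribution to $F$. Integrating the solutions of Section 2 gives

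$$
\Omega T_R^{\rm singlet}=2\pi+2a+\sin2a\approx8.45,\qquad
\Omega T_R^{\rm triplet}=2\pi+2a-\frac\pi2M^2\approx4.88. \tag{12}
$$

The average over inputs is $5.77/\Omega$. Three globally driven blockade CZ gates cost at least $3\times2.9312/\Omega\approx8.79/\Omega$ [22].

Take $1/\Gamma=0.215$ ms, the lifetime of the laser-coupled level in Ref. [9], and $J/2\pi=500$ MHz. To leading order, Eqs. (9) and (12) give a fidelity of at least $99.92\%$ for every input. The value reported for SRP is $99.85\%$.

### 3.3 Speed limit

Consider any two atoms, each with a qubit and finitely many Rydberg states. Allow an arbitrary time-dependent interaction among the doubly excited states. Allow also qubit rotations, detunings and couplings between Rydberg states, all of unlimited strength. Suppose only that the squared moduli of the instantaneous qubit-to-Rydberg Rabi frequencies of atom 1 sum to at most $\Omega_{\rm tot}^2$. Appendix B proves that any swap gate, even up to single-qubit gates, obeys

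$$
\tau\ge\frac{\sqrt6\,\pi}{\Omega_{\rm tot}}. \tag{13}
$$

If only one Rydberg state is coupled to the qubit, as in Refs. [8–10, 12], then $\Omega_{\rm tot}$ is the peak Rabi frequency of the bright qubit state. When no qubit state is driven faster than $\Omega$, all such schemes need $\tau\ge7.695/\Omega$. The swap gate of duration $7.612/\Omega$ is below this limit, so no pulse optimization within those schemes can match it.

In our scheme every qubit state has Rabi frequency $\Omega$, and $\Omega_{\rm tot}=\sqrt2\Omega$. Equation (13) then reads $\tau\ge\sqrt3\pi/\Omega$. Our fastest gate is thus within a factor $1.40$ of the optimum over all interactions.

The table lists $\Omega\tau$, with $\Omega$ the peak Rabi frequency of the strongest optical tone.

| Scheme | Swap | Controlled-swap |
|---|---|---|
| SRP with soft control [9] | 142 | 142 |
| Four-photon exchange, optimized for noise ([12], Table I, rows 1 and 8) | 563 | 517 |
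| Three CZ gates [6] | 22.8 | – |
| Two CZ gates [6] and a three-pulse Toffoli gate [23] | – | 27.8 |
| iSWAP [13] and CZ [6] | ≈17 | – |
| This work, sequential pulses (Sections 3.1 and 4) | 12.57 | **12.57** |
| This work, holonomic pulse of Eq. (5) | **8.728** | – |
| This work, with the pulse of Ref. [6] | **7.612** | – |

If $\Omega_{\rm tot}$ is held fixed instead of $\Omega$, our entries grow by $\sqrt2$. They remain below the other entries rescaled to the same $\Omega_{\rm tot}$, but Eq. (13) then no longer excludes a faster scheme with one Rydberg state.

## 4 Holonomic three-qubit controlled-swap gate

We add a control atom $c$ whose state $|0\rangle$ is driven to a Rydberg state $|r\rangle$. The atoms lie on a line in the order $1,2,c$. The control has a Förster resonance with atom 2,

$$
V_c=|r\rangle_c\langle r'|\otimes K+\mathrm{H.c.},\qquad KK^\dagger\ge J_c^2\ \text{ on the doublet }p, \tag{14}
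$$

where $K$ maps a further, undriven Rydberg level $d$ of atom 2 to its doublet $p$. The inequality states that both sublevels of $p$ are coupled. It holds when $d$ has $j=3/2$, because each spherical component of the dipole then couples both sublevels. We take both Förster defects to be zero and neglect the nonresonant interaction between the two outer atoms.

The gate has three steps, in the order used for blockade Toffoli gates [23]:

1. Apply $\pi$ pulses to atom 1 and to the control simultaneously.
2. Apply a $2\pi$ pulse to atom 2.
3. Apply $-\pi$ pulses to atom 1 and to the control simultaneously.

Atom 2 is in $|g\rangle$ during step 1, so this step is exact. It maps the computational subspace onto the states with the targets in $|pg\rangle$ and the control in $|r\rangle$ or $|1\rangle$.

Step 2 couples these states to the corresponding states with the targets in $|pp\rangle$. Write the total interaction as $N+N^\dagger$, where $N^\dagger$ maps the $pp$ states to their Förster partners. The two channels end in orthogonal states, one with the targets in $ss$ and the other with the targets in $pd$. Therefore

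$$
NN^\dagger=\frac{J^2}4D^2+|r\rangle_c\langle r|\otimes KK^\dagger. \tag{15}
$$

Both terms are nonnegative, so the two blockades cannot cancel. The only null vector is $|1\rangle_c|S\rangle$. On its orthogonal complement, $NN^\dagger\ge B^2$ with $B=\min(J,J_c)$.

For $B\to\infty$, the effective Hamiltonian of step 2 is thus

$$
H_{\rm eff}=\frac{\Omega_2(t)}2\,|1\rangle_c\langle1|\otimes|S\rangle\langle S|\otimes\big(|pp\rangle\langle pg|+\mathrm{H.c.}\big). \tag{16}
$$

The $2\pi$ pulse changes the sign of this one state, and step 3 undoes step 1. The result is

$$
U'(\tau)=|0\rangle_c\langle0|\otimes1+|1\rangle_c\langle1|\otimes U_{\rm swap},\qquad\tau=\frac{4\pi}\Omega, \tag{17}
$$

which is the controlled-swap gate.

Condition (I) follows from Eq. (17). In each step, the Hamiltonian is a fixed operator times a real envelope, so it commutes with its own propagator. Its matrix elements within the evolving subspace vanish at the start of the step, and hence throughout it. Condition (II) therefore holds, and the gate is holonomic.

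At finite coupling, Appendix A gives

$$
\mathcal E\le\frac\Omega B\quad\text{(square pulse)},\qquad
\mathcal E\le0.89\,\frac{\Omega^2}{B^2}\quad\text{(soft pulse of Eq. (11))}. \tag{18}
$$

With square pulses the gate lasts 200 ns. Every input has $F\ge99.96\%$ at $B/2\pi=500$ MHz, and $F\ge99\%$ whenever both couplings exceed $2\pi\times100$ MHz. SRP gives $99.93\%$ for one input and stays above $90\%$ in a window of $\pm2.6$ MHz [9]. It also requires a special angle between the atoms to make the three pair interactions equal, whereas $J$ and $J_c$ are unrelated here.

Atom 1 spends a time $3\pi/\Omega$ in the Rydberg state. So does the control if it starts in $|0\rangle$, while atom 2 spends $\pi/\Omega$ there only for the input $|1\rangle_c|S\rangle$. Hence $T_R\le6\pi/\Omega$. With the parameters of Section 3.2 and $J_c=J$, the fidelity is at least $99.82\%$ to leading order for every input, compared with $99.78\%$ for SRP.

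Further controls each add a nonnegative term to Eq. (15). Provided that they interact only with atom 2, the same three steps give a multiply controlled swap with the same duration and the bounds of Eq. (18).

## 5 Conclusion

The Förster zero of two $j=1/2$ doublets turns the Rydberg blockade into a blockade of the triplet subspace. A swap gate then takes exactly as long as a CZ gate. At equal peak Rabi frequency, this is faster than any swap with one laser-coupled Rydberg state per atom. The mechanism also gives closed-form holonomic swap and controlled-swap gates that are more than ten times faster than their SRP counterparts, with error bounds valid for all inputs.

We have not shown that either holonomic sequence is time-optimal. The main remaining task for an experiment is to identify levels with a small singlet van der Waals shift.

## Appendix A: The error at finite interaction strength

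We use a standard integration-by-parts argument for strong-coupling limits (see, e.g., Ref. [24]), carried to second order.

Let $H=V+h(t)$, with $V$ constant and $h$ piecewise smooth. Let $\Pi$ be a projector such that $V\Pi=0$ and $V$ is invertible on the complement of its range. Let $\phi$ solve $i\dot\phi=\Pi h\Pi\phi$ with $\phi(0)=\psi(0)$ in the range of $\Pi$. Define

$$
b=(1-\Pi)h\phi,\qquad\chi=\phi-V^{-1}b-iV^{-2}\dot b,
$$

where $\dot b$ is the piecewise derivative and $b=0$ before and after the pulse. Between discontinuities, substitution gives

$$
i\dot\chi-H\chi=V^{-2}\ddot b+hV^{-1}b+ihV^{-2}\dot b.
$$

By unitarity, $\|\psi-\chi\|$ grows by at most the integrated norm of the right-hand side plus the jumps of $\chi$. Since $\chi=\phi$ before and after the pulse,

$$
\|\psi(\tau)-\phi(\tau)\|\le\sum_{\rm jumps}\|V^{-1}\Delta b\|+\mathrm{Var}(V^{-2}\dot b)+\int_0^\tau\big(\|hV^{-1}b\|+\|hV^{-2}\dot b\|\big)dt. \tag{A1}
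$$

Here Var denotes the total variation, including jumps. In a triplet block, $\|V^{-1}\|\le1/(J-|\delta|)$ for $J>|\delta|$. This proves the blockade limit used in Section 2.

*The pulse of Eq. (5).* Here $b=-if|pp\rangle$ with $f=(\Omega_2y_1+\Omega_1y_2)/2$. At $\delta=0$, the vector $V^{-1}b$ is proportional to $|ss\rangle$, so $hV^{-1}b=0$. Also $V^{-2}=\lambda^{-2}$ and $\|h|pp\rangle\|\le\Omega/\sqrt2$.

The function $f$ vanishes in segments 1 and 4. In each of segments 2 and 3, it rises from $\frac\Omega2\sin a$ to $\frac\Omega2M$ and returns, while $\dot f$ falls monotonically from $\frac{\Omega^2}2\cos a$ to $-\frac{\Omega^2}2\cos a$. Thus

$$
\sum|\Delta f|=\Omega\sin a,\qquad\mathrm{Var}(\dot f)=4\Omega^2\cos a,\qquad\int|\dot f|\,dt=2\Omega(M-\sin a).
$$

The singlet block has no error, and $|\lambda|\ge J$ in the other blocks. Therefore

$$
\mathcal E\le\frac\Omega J\sin a+\frac{\Omega^2}{J^2}\big[4\cos a+\sqrt2(M-\sin a)\big].
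$$

Inserting $\sin a\approx0.5739$, $\cos a\approx0.8189$ and $M\approx1.2925$ gives Eq. (9).

*The sequential swap gate.* The first pulse is exact. The last pulse is unitary and acts exactly on the ideal state, so it does not change the error norm. During the middle pulse, $\phi$ is constant in a triplet block and $b=f|pp\rangle$ up to a phase, with $f=\Omega_2/2$.

The interaction is a $2\times2$ matrix with off-diagonal element $\lambda$ and diagonal elements of modulus at most $\eta$. Hence $\|V^{-1}\|\le1/B$ and $|\langle pp|V^{-1}|pp\rangle|\le\eta/(J^2-\eta^2)\le\eta/B^2$. Equation (A1) becomes

$$
\mathcal E\le\frac{\sum|\Delta f|}B+\frac1{B^2}\Big[\mathrm{Var}(\dot f)+\int f|\dot f|\,dt+\eta\int f^2dt\Big]. \tag{A2}
$$

In order of appearance, the four pulse-dependent quantities are $\Omega,\,0,\,0,\,\pi\Omega/2$ for the square pulse. For the soft pulse they are $0,\,2\Omega^2/\pi,\,\Omega^2/4,\,\pi^2\Omega/8$. This proves Eqs. (10) and (11).

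*The controlled-swap gate.* The input $|1\rangle_c|S\rangle$ evolves exactly. Let $Y$ be the span of the other seven $pp$ states in Eq. (15). The space $Y\oplus N^\dagger Y$ is invariant under $V=N+N^\dagger$, and $\|V^{-1}\|\le1/B$ on it. For $y\in Y$ we have $V^{-1}y=N^\dagger(NN^\dagger)^{-1}y$, on which the laser does not act. Thus $hV^{-1}b=0$, and Eq. (A2) holds with $\eta=0$. This proves Eq. (18).

## Appendix B: The speed limit

Let $P$ project onto the qubit space of atom 1. We move to the interaction picture of all single-atom terms except the optical coupling of atom 1. This transformation commutes with $P$. On the range of $P$, the new Hamiltonian $\tilde H$ acts as an operator $C(t)$ on atom 1 alone, which maps the qubit to the Rydberg states and obeys $\mathrm{Tr}\,C^\dagger C\le\Omega_{\rm tot}^2/4$.

In this picture, a swap up to single-qubit gates takes the form

$$
|\varphi\rangle\otimes W_0|\varphi'\rangle\longmapsto|\varphi'\rangle\otimes W_1|\varphi\rangle,
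$$

where $W_0$ and $W_1$ are isometries from $\mathbb C^2$ into the state space of atom 2. Put $G=W_0^\dagger W_1$, and choose an orthonormal basis $e_0,e_1$ that diagonalizes $G+G^\dagger$. With an idle reference qubit as third factor, the gate maps $\phi_0$ to $\phi_1$, where

$$
\phi_0=\frac{e_0\otimes W_0e_1\otimes|0\rangle+e_1\otimes W_0e_0\otimes|1\rangle}{\sqrt2},\qquad
\phi_1=\frac{e_1\otimes W_1e_0\otimes|0\rangle+e_0\otimes W_1e_1\otimes|1\rangle}{\sqrt2}.
$$

Atom 1 is maximally mixed in both states. The reduction of $|\phi_1\rangle\langle\phi_0|+\mathrm{H.c.}$ to atom 1 is $\frac12(G+G^\dagger)_{10}|e_1\rangle\langle e_0|+\mathrm{H.c.}=0$. Hence every $\phi=\phi_0\cos\gamma+\phi_1\sin\gamma$ is a unit vector in which atom 1 is maximally mixed. It follows that

$$
P\tilde H\phi=0,\qquad\|\tilde H\phi\|=\sqrt{\tfrac12\mathrm{Tr}\,C^\dagger C}\le v\equiv\frac{\Omega_{\rm tot}}{2\sqrt2}.
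$$

Let $\psi(t)$ start at $\phi_0$, and define the planar vector $\mathbf z=(\mathrm{Re}\langle\phi_0|\psi\rangle,\mathrm{Re}\langle\phi_1|\psi\rangle)$. Then $|\mathbf z|\le\|P\psi\|$. The component of $\dot{\mathbf z}$ in the direction $\gamma$ is at most $|\langle\tilde H\phi|\psi\rangle|\le v\|(1-P)\psi\|$. Therefore

$$
|\dot{\mathbf z}|\le v\sqrt{1-|\mathbf z|^2},\qquad\mathbf z(0)=(1,0),\qquad\mathbf z(\tau)=(0,1). \tag{B1}
$$

This is the classical brachistochrone problem inside a uniform sphere, and related time bounds are known for holonomic gates [25]. We solve it for endpoints on the unit circle separated by an angle $\Theta\in(0,\pi]$.

Use polar coordinates $(\rho,\vartheta)$, and let $m$ be the minimum of $\rho$ along the path. The point cannot move while $\rho=1$, so $m<1$. If $m=0$, then $v\tau\ge2\int_0^1d\rho/\sqrt{1-\rho^2}=\pi$. Otherwise put

$$
\ell=\frac m{\sqrt{1-m^2}},\qquad q(\rho)=\Big(\frac1{1-\rho^2}-\frac{\ell^2}{\rho^2}\Big)^{1/2}.
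$$

The Cauchy–Schwarz inequality and Eq. (B1) give $q|\dot\rho|+\ell|\dot\vartheta|\le v$. Integrating in the variable $\rho^2$ gives $\int_m^1q\,d\rho=\pi(1-m)/(2\sqrt{1-m^2})$. The radius falls from 1 to $m$ and returns, so

$$
v\tau\ge\frac{\pi-m(\pi-\Theta)}{\sqrt{1-m^2}}\ge\sqrt{\Theta(2\pi-\Theta)}. \tag{B2}
$$

After squaring, the second inequality reduces to $(\pi-\Theta-m\pi)^2\ge0$. Taking $\Theta=\pi/2$ gives $v\tau\ge\sqrt3\pi/2$, which is Eq. (13).

The bound is stable under small gate errors. If $\cos\alpha=1-\mathcal E^2/2$, the second component of $\mathbf z(\tau)$ is at least $\cos\alpha$. Extending the path radially to the unit circle takes a time at most $\alpha/v$ and gives $\Theta\ge\pi/2-\alpha$. Hence $v\tau\ge\sqrt{\pi^2-(\pi/2+\alpha)^2}-\alpha$. For $\mathcal E\le10^{-2}$ this gives $\tau>7.64/\Omega_{\rm tot}$, so the comparison in Section 3.3 also holds for gates with errors of this size.
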